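# The Complexity of Assume-Guarantee Optimization for Interactive Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal time-bounded reachability for an interactive Markov chain whose unknown environment satisfies a given specification. Hermanns, Krčál and Křetínský approximate the optimal guarantee within $\varepsilon$ in time exponential in $1/\varepsilon$, assuming differentiable densities and schedulers with a finite clock resolution. Firstly, we make the running time polynomial in $1/\varepsilon$ and in the size of the specification. Secondly, we prove that the approximation problem is PSPACE-complete. Thirdly, we solve the underlying game for arbitrary continuous distributions and for schedulers with exact clocks, which can be strictly stronger than every finite resolution.

## 1 Introduction

A component often has to be designed before the rest of the system is known. Assume-guarantee reasoning replaces the missing part by an assumption and asks what the component can achieve against every environment that meets it.

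**Interactive Markov chains** (IMC) combine synchronization on actions with exponentially distributed delays. Hermanns, Krčál and Křetínský [HKK13] introduced *modal continuous-time automata* (MCA) to express assumptions on the environment of an IMC. They reduced the optimization of time-bounded reachability to a partial-observation game in continuous time. They discretized this game with step $\kappa$ and error $O(\kappa\ln\frac1\kappa)$, and unfolded it into a tree of depth at least $T/\kappa$, where $T$ is the time bound. Their algorithm is therefore exponential in $1/\varepsilon$ even on a fixed model. It also needs differentiable densities, and the scheduler may read time only up to a resolution $\delta>0$.

**Example.** The last restriction does not vanish as $\delta\to0$. Consider a component that waits for a delay of rate 1, performs the actions $\mathsf{req}$ and $\mathsf{resp}$, and then chooses internally whether to offer $\mathsf{x}$ or $\mathsf{y}$. It reaches the goal if the environment accepts the offer. Before $\mathsf{req}$, the environment may silently switch from a first mode to a second one.

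- In the first mode, it must accept $\mathsf{req}$, then $\mathsf{resp}$ at once, and then only $\mathsf{x}$.
- In the second mode, it must accept $\mathsf{req}$, then $\mathsf{resp}$ after a positive delay that is at most $\mathrm{Exp}(1)$, and then only $\mathsf{y}$.

A scheduler with an exact clock offers $\mathsf{x}$ iff $\mathsf{req}$ and $\mathsf{resp}$ were simultaneous. For $T=10$ it guarantees $1-11e^{-10}>0.999$. Against any $\delta>0$, the environment picks the mode by a fair coin and makes its delays so short that the rounded times almost never reveal it. The guarantee is then at most $1/2$.

**Our contribution** has three parts.

1. For $\delta>0$, we compute the value within $\varepsilon$, together with an $\varepsilon$-optimal scheduler, in time *polynomial in $1/\varepsilon$ and in the size of the specification*. The degree of the polynomial is an absolute constant. We also give a structural class of IMC on which the analysis is polynomial in the size of the IMC as well. Finding such classes was left open in [HKK13].
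2. We show that approximating the value is *PSPACE-complete* when the numerical parameters are counted in unary. Hardness holds for a constant error and two actions.
3. We discretize the game for *all continuous distributions* and for *exact clocks*. For bounded densities the error is $O(\kappa)$. Exact clocks are handled in polynomial space, and in time quasi-polynomial in $1/\varepsilon$. The example shows their only advantage: an $\varepsilon$-optimal scheduler needs only rounded times and one bit per transition, telling whether any time has passed.

All our proofs concern the game. We use the reduction of [HKK13] only to read the results as statements about IMC environments, and we do not extend that reduction to the setting of item 3.

**Related work.** The compositional problem originates in [BHK+12], where the absence of a specification and a restriction on the IMC lead to games of complete information. We know of no improvement on the algorithm of [HKK13] for the general problem. Discretizations polynomial in $1/\varepsilon$ are known under complete information [ZN10, FRSZ11]. Timing as a channel of information between cooperating IMC is studied in [HKV16].

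In discrete time, finite-horizon partially observable Markov decision processes are PSPACE-complete [PT87], and our lower bound adapts the hidden-clause construction from there. The upper bound was recently extended to an adversary who chooses only the initial state [BCC+26]. For an adversary who moves in every round, [LRŽK26] gives PSPACE-hardness and decidability of threshold problems. Our adversary acts in continuous time and has exponentially many hidden states.

We use several known tools: uniformization, the sequence form [KMS94] (already used in [HKK13]), the recursion over beliefs for one-sided games [HBKK23], and sparsification of strategies by sampling [Alt94, LY94].

## 2 Interactive Markov Chains

**Definition 1 (IMC).** An IMC $\mathcal C$ has a finite set $C$ of states with an initial state $c_0$, and a finite set $\mathit{Act}$ of external actions. It has *external* transitions $c\xrightarrow{a}c'$ with $a\in\mathit{Act}$, *internal* transitions $c\xrightarrow{\tau}c'$, and *Markovian* transitions with positive rates.

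We write $R(c,c')$ for the total rate from $c$ to $c'\ne c$, and fix $\lambda>0$ with $\sum_{c'}R(c,c')\le\lambda$ for all $c$. Markovian self-loops are unobservable and we drop them. An action $a$ is *enabled* in $c$ if $c\xrightarrow{a}c'$ for some $c'$. We make two assumptions.

- **(A1)** Every cycle contains a Markovian transition.
- **(A2)** No state has an internal and an external transition with the same target.

Assumption (A1) is standard. It gives a number $\ell\le|C|$ such that every path without Markovian transitions has fewer than $\ell$ transitions. A path with $k$ Markovian transitions then has fewer than $\ell(k+1)$ transitions.

Assumption (A2) lets the scheduler tell from the path whether its own decision was executed. It is not listed in [HKK13], but the algorithm there relies on perfect recall of the scheduler, which is what (A2) ensures. Any IMC can be given this feedback by duplicating target states.

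## 3 Time-Bounded Reachability

We fix an IMC $\mathcal C$, goal states $G\subseteq C$, a time bound $T>0$ and a resolution $\delta\ge0$, where $\delta=0$ stands for exact clocks.

### 3.1 Specifications of environments

**Definition 2 (MCA).** An MCA $\mathcal S$ has a finite set $Q$ of locations with an initial location $q_0$. It has partial *may* and *must* transition functions $Q\times\mathit{Act}\to Q$, the latter a restriction of the former. Each location $q$ has a *flow* to a location $q^+$, labelled by $\top$, by $\le F_q$, or by $\ge F_q$. Here $F_q$ is a continuous distribution function with $F_q(0)=0$.

We write $\mathit{must}(q)\subseteq\mathit{may}(q)$ for the corresponding sets of actions, and speak of $\top$-, $\le$- and $\ge$-locations. The flow is taken after an arbitrary positive time, no later than a random time drawn from $F_q$, or after such a time, respectively. The regularity of the distributions enters only through
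$$\omega(\alpha):=\max_q\,\sup_t\,\big(F_q(t+\alpha)-F_q(t)\big).$$
This function is subadditive and tends to $0$ with $\alpha$. If there are no distributions, it is $0$.

### 3.2 Assume-guarantee optimization

In [HKK13], the value $v_{\mathcal S}(\mathcal C)$ is the best probability of reaching $G$ within time $T$ that a scheduler of resolution $\delta>0$ can guarantee against all IMC environments conforming to $\mathcal S$. We need only its characterization by the following game.

## 4 Controller-Environment Games

We recall the game $\mathcal G$ of [HKK13] between players **con** and **env**. We spell out its product construction directly and omit auxiliary bookkeeping.

A *configuration* $(c,q,e,r)$ consists of a state, a location, a *commitment* $e\in\{*\}\cup2^{\mathit{Act}}$, where $*$ means uncommitted, and an *alarm* time $r$. The play starts in $(c_0,q_0,*,\bot)$ at time $0$. A location is *entered* at the start, by a flow, or by a synchronization that changes the location. Entering resets $r$ to $\bot$.

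If any of the following moves is available, **env** chooses one, and it takes no time.

- *Commit.* If $e=*$, set $e$ to any $A\subseteq\mathit{Act}$.
- *Yield.* If $c$ has internal transitions, **con** chooses one of them.
- *Must-synchronize.* Take $c\xrightarrow{a}c'$ with $a\in\mathit{must}(q)$, together with the $a$-transition of $q$. The commitment is kept.
- *May-synchronize.* If $e$ is a set, do the same with $a\in e\cap\mathit{may}(q)$, and set $e:=*$.

Otherwise the configuration is *timed*. If $r=\bot$ and $q$ has a distribution, then $r:=t+X$, where $t$ is the current time and $X\sim F_q$. Next, **env** chooses a positive delay, and the earliest of the following happens.

- A Markovian transition of $c$ fires. The commitment is kept.
- The alarm rings, winning ties with the delay. In a $\le$-location the flow is taken and the commitment is kept. In a $\ge$-location nothing changes.
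- The delay elapses. Then $e:=*$, and **env** may take the flow, unless $q$ is a $\ge$-location whose alarm has not rung.

The word *transition* always refers to a transition of $\mathcal C$. Player **con** observes only the sequence $(c_1,t_1)(c_2,t_2)\cdots$ of their targets and times. Its strategies are measurable randomized functions of this sequence. For $\delta>0$ they may depend on $t_k$ only through $\lfloor t_k/\delta\rfloor$.

Player **env** observes everything and must let time diverge almost surely. It may use private randomness, which does not change the infimum below because the random seed can be fixed. The value is
$$v^\delta:=\sup_\sigma\inf_\pi\ \mathcal P^{\sigma,\pi}_{\mathcal G}\big[\Diamond^{\le T}G\big].$$
Theorems 1–3 of [HKK13] state that $v_{\mathcal S}(\mathcal C)=v^\delta$ when $\delta>0$ and the densities are differentiable.

One feature of $\mathcal G$ needs separate treatment. Player **env** may be able to run unobserved around a cycle of flows, redrawing an alarm until it likes the result. The number of draws is then unbounded.

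**Definition 3.** A pair $(c,q)$ is *quiet* if $c$ has no internal transition and enables no action of $\mathit{must}(q)$. It is *free* if $q$ lies on a cycle of flows without $\ge$-locations and $(c,p)$ is quiet for every $p$ on this cycle.

For a $\le$-location $p$ on a cycle of flows without $\ge$-locations, let $M_p:=\sup\{t: F_p(t)<1\}\in(0,\infty]$. We call $M_p$ a *hard bound* if $M_p\le T$. The rates, $T$, $\delta$ and the hard bounds are rational numbers given in the input.

Let $H:=0$ if there are no hard bounds, as is the case for phase-type distributions. Otherwise, let $H$ be the least positive integer such that $\delta$ and all hard bounds are multiples of $T/H$.

## 5 Approximation Using a Finite Game

Let $K,N\ge1$, and put $\kappa:=T/N$ and $L:=\ell K$. We call $N$ *admissible* if $\lambda\kappa\le1$, $N>H^2+1$, $\delta$ is a multiple of $\kappa$, and $H$ divides $N$ when $H>0$.

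For each $F_q$, fix a random variable $Y_q\in\{1,\dots,N\}$, with probabilities that are multiples of $1/N$, such that
$$\big|\Pr[Y_q\le j]-F_q(j\kappa)\big|\le 1/N\qquad(0\le j<N).$$
It is obtained by rounding approximations of $F_q(j\kappa)$ and taking running maxima.

A *position* $(c,q,e,i,z)$ of the finite game $\Delta$ has a *mode* $e\in\{*,\circ\}\cup2^{\mathit{Act}}$, a *slot* $i\le N$, and a *deadline* $z\in\{\bot,1,\dots,N\}$. Mode $\circ$ means that time has passed since the last transition. The initial position is $(c_0,q_0,*,0,\bot)$.

Entering a location resets $z$ to $\bot$. Suppose that a move leads to mode $\circ$ with $(c,q)$ quiet and $z=\bot$, and that $q$ has a distribution. Then chance sets $z:=\min(i+Y_q,N)$, using a fresh copy of $Y_q$.

Yielding is as in $\mathcal G$. To *synchronize* is to take $c\xrightarrow{a}c'$ together with the may transition of $q$ under $a$, and to set the mode to $*$. Player **env** moves as follows.

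- In mode $*$, it yields, synchronizes, or, if $(c,q)$ is quiet, switches to mode $\circ$.
- In mode $A\subseteq\mathit{Act}$, it yields or synchronizes under some $a\in A$. If neither is possible, it switches to mode $\circ$.
- In mode $\circ$, if $(c,q)$ is free, it first *relocates*. That is, it replaces $q$ by any $p$ on the cycle of $q$, with $z:=\min(i+M_p/\kappa,N)$ if $p$ is a $\le$-location and $z:=\bot$ otherwise. Whether or not the pair is free, the move is completed in one of three ways.
  - *Synchronize.*
  - *Flow* to $q^+$, staying in mode $\circ$. This requires that $(c,q)$ is quiet and not free, and that $z\le i$ in a $\ge$-location.
  - *Wait* with a set $A$, where $\mathit{must}(q)\subseteq A\subseteq\mathit{may}(q)$ and no action of $A$ is enabled in $c$. This requires that $(c,q)$ is quiet, and that $z>i$ in a $\le$-location. With probability $\kappa R(c,c')$ the play *jumps* to $(c',q,A,i,z)$. With the remaining probability, $i$ increases by one.

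Every transition to a state $c'$ shows a *letter* to **con**. For $\delta>0$ the letter is $(c',\lfloor i\kappa/\delta\rfloor)$. For $\delta=0$ it is $(c',i,\beta)$, where $\beta=1$ if the transition is made from mode $\circ$ and $\beta=0$ otherwise. An *observation* is the sequence of letters shown so far, and $O$ is the set of observations that can occur.

The game stops with payoff $1$ when $c\in G$. Otherwise it stops with payoff $0$ when $i=N$ or after $L$ transitions.

At most $|Q|$ flows occur in a row. Indeed, a $\ge$-location cannot be left by a flow in the slot in which it was entered, so a repeated location would belong to a free pair. Hence plays have length $O(|Q|(N+L))$.

By (A2), and because jumps occur only in states without internal transitions, an observation determines which of its steps **con** chose. So $\Delta$ is a finite game of perfect recall. By Kuhn's theorem and the minimax theorem, it has a value $v_\Delta$ and both players have optimal behavioural strategies.

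Choose $u>0$ with $\omega(u)\le1/2$, and let $B:=4|Q|\big(\ell(\lambda T+1)+T/u\big)$.

**Theorem 1.** *For every $\delta\ge0$, admissible $N$ and $K\ge1$,*
$$|v^\delta-v_\Delta|\ \le\ E:=2H^2\lambda\kappa+B\Big(3\lambda\kappa+(2H+3)\,\omega(\kappa)+\frac1N\Big)+\frac{(\lambda T)^K}{K!}.$$
*An optimal strategy of **con** in $\Delta$ guarantees at least $v_\Delta-E$ in $\mathcal G$.*

If the densities are bounded by $b$, then $\omega(\kappa)\le b\kappa$ and we may take $u=1/(2b)$. For a fixed model this gives $E=O(\kappa)$ with $K=O(\ln\frac1\kappa)$. The bound of [HKK13] is $10\kappa(bT)^2\ln\frac1\kappa$, where $b$ also bounds the rates and the derivatives of the densities. We remove the logarithm and the derivatives, while our constant depends on $|Q|$, $\ell$ and $H$.

## 6 Solving the Finite Game

A play of $\Delta$ may last $N$ slots, but **con** sees at most $L$ letters, and $L$ grows very slowly with the precision. It suffices to unfold only the observations.

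**Theorem 2.** *The value $v_\Delta$ and an optimal strategy of **con** can be computed in time polynomial in $|O|$, $2^{|\mathit{Act}|}$, $|\mathcal C|$, $|\mathcal S|$ and $N$.*

To save space, we instead traverse the observations depth-first and keep a distribution over the hidden positions. There are exponentially many commitments, so we first show that **env** needs only a few of them at a time.

**Theorem 3.** *The value $v_\Delta$ can be approximated within $\varepsilon$ in space polynomial in $|\mathcal C|$, $|\mathcal S|$, $N$, $K$ and $1/\varepsilon$.*

The matching lower bound needs no distributions in the specification.

**Theorem 4.** *For every fixed $\delta\ge0$, it is PSPACE-hard to distinguish $v^\delta\ge3/4$ from $v^\delta\le1/4$. This holds for $T=1$, two actions, acyclic IMC with integer rates in unary, and MCA with only $\top$-locations.*

## 7 Summary

We collect the consequences of Theorems 1–4. When the densities are bounded by $b$, we assume that each $F_q$ can be evaluated within $\eta$ in time polynomial in $|\mathcal S|$, $1/\eta$ and the length of the argument. The *size* of an instance is then its encoding length plus $\lambda T+bT+H$, plus the numerator of $T/\delta$ if $\delta>0$.

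**Corollary 1.** *For every $\delta\ge0$ and all computable continuous distribution functions, one can compute $v^\delta$ within any $\varepsilon>0$, together with an $\varepsilon$-optimal scheduler. For bounded densities and instances of size $s$, the following hold.*

1. *If $\delta>0$, this takes time $f(\mathcal C,T,\delta)\cdot(s/\varepsilon)^{O(1)}$ for a computable $f$ and an absolute exponent.*
2. *If $\delta>0$, and $\ell$ and the out-degree of $\mathcal C$ are bounded by constants, it takes time $2^{O(\lambda T+T/\delta)}(s/\varepsilon)^{O(1)}$.*
3. *If $\delta=0$, it takes time $(1/\varepsilon)^{O(\ln(1/\varepsilon)/\ln\ln(1/\varepsilon))}$ for each fixed instance.*
4. *Approximating $v^\delta$ within $\varepsilon$, with $1/\varepsilon$ in unary, is PSPACE-complete, both for $\delta>0$ and for $\delta=0$.*

In the setting of [HKK13], items 1, 2 and 4 apply to $v_{\mathcal S}(\mathcal C)$. We leave open whether exact clocks admit a running time polynomial in $1/\varepsilon$.

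## References

- [Alt94] I. Althöfer. On sparse approximations to randomized strategies and convex combinations. *Linear Algebra Appl.* 199, 1994.
- [BCC+26] L. Brice, F. Cano, K. Chatterjee, T. A. Henzinger, S. Muroya. Multi-environment POMDPs with finite-horizon objectives. arXiv:2605.07537, 2026.
- [BHK+12] T. Brázdil, H. Hermanns, J. Krčál, J. Křetínský, V. Řehák. Verification of open interactive Markov chains. *FSTTCS*, 2012.
- [FRSZ11] J. Fearnley, M. Rabe, S. Schewe, L. Zhang. Efficient approximation of optimal control for continuous-time Markov games. *FSTTCS*, 2011.
- [HBKK23] K. Horák, B. Bošanský, V. Kovařík, C. Kiekintveld. Solving zero-sum one-sided partially observable stochastic games. *Artif. Intell.* 316, 2023.
- [HKK13] H. Hermanns, J. Krčál, J. Křetínský. Compositional verification and optimization of interactive Markov chains. *CONCUR*, 2013. Full version: arXiv:1305.7332.
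- [HKV16] H. Hermanns, J. Krčál, S. Vester. Distributed synthesis in continuous time. *FoSSaCS*, 2016.
- [KMS94] D. Koller, N. Megiddo, B. von Stengel. Fast algorithms for finding randomized strategies in game trees. *STOC*, 1994.
- [LRŽK26] D. Latha, D. Reji, Đ. Žikelić, S. Krishna. Reward objectives for robust (PO)MDPs: a law-preserving equivalence with (partially observable) games. arXiv:2610.26568, 2026.
- [LY94] R. Lipton, N. Young. Simple strategies for large zero-sum games with applications to complexity theory. *STOC*, 1994.
- [PT87] C. Papadimitriou, J. Tsitsiklis. The complexity of Markov decision processes. *Math. Oper. Res.* 12, 1987.
- [ZN10] L. Zhang, M. Neuhäußer. Model checking interactive Markov chains. *TACAS*, 2010.

# Appendix

## A Proof of Theorem 1

**Proof idea.** We simulate **env** in both directions. A later alarm can only help it in a $\le$-location, and an earlier one in a $\ge$-location. So the alarms of the two games need only be ordered correctly, and continuity of the distributions suffices for that. To handle exact clocks, **env** times its synchronizations within a slot so that they look like Markovian transitions. The exact times then reveal nothing beyond the letters.

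### A.1 Auxiliary lemmata

Let $J_0,\dots,J_{N-1}\subseteq[0,T]$ be disjoint intervals of length $\kappa'\le\kappa$. The game $\tilde{\mathcal G}$ differs from $\mathcal G$ only in how Markovian transitions fire up to time $T$. Each $J_i$ contains one *trial*, at an independent uniform time $\theta_i$ unknown to the players. At this time the current state $c$ jumps to $c'$ with probability $\kappa R(c,c')$. Unsuccessful trials are invisible.

**Lemma 1.** *For all strategies, the probabilities of $\Diamond^{\le T}G$ in $\mathcal G$ and $\tilde{\mathcal G}$ differ by at most $\lambda^2T\kappa+2\lambda(T-N\kappa')$.*

*Proof.* Generate the Markovian transitions of $\mathcal G$ by a Poisson process of rate $\lambda$, at each point of which $c$ jumps to $c'$ with probability $R(c,c')/\lambda$. We obtain $\tilde{\mathcal G}$ by instead giving each $J_i$ one uniform point with probability $\lambda\kappa$, and no other points.

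On $J_i$, the two point processes have total variation distance at most $(\lambda\kappa')^2+\lambda(\kappa-\kappa')$. A Poisson point in $[0,T]$ outside all $J_i$ occurs with probability at most $\lambda(T-N\kappa')$. Summing gives the bound. ∎

The second point process is absolutely continuous with respect to the first. So plays of $\tilde{\mathcal G}$ also have finitely many moves up to time $T$, almost surely.

An *event* is a transition, or a flow from a pair that is not free.

**Lemma 2.** *Under all strategies in $\tilde{\mathcal G}$, the expected number of events up to time $T$ is at most $B-1$.*

*Proof.* Let $D$ be the number of transitions up to $T$, and let $n:=\ell(\lambda T+1)$. At most $\lambda T$ trials succeed in expectation, so $1+\mathbb ED\le n$.

Let $Z$ be the number of alarms drawn in $\ge$-locations up to $T$. Each such draw exceeds $u$ with conditional probability at least $1/2$. If it does, the stay in the location occupies more than $u$ time units of $[0,T]$, or is ended by a transition, or is in progress at time $T$. Hence $\mathbb EZ\le2(T/u+n)$.

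Cut the play at the transitions and at these draws into at most $1+D+Z$ pieces. Suppose that a piece contains two flows from $(c,q)$. Between them, every location on the cycle of $q$ was entered and reached a timed configuration. So all these locations form quiet pairs with $c$. None is a $\ge$-location, since its draw would have cut the piece. Thus $(c,q)$ is free.

Each piece therefore contains at most $|Q|$ flows that are events. The claim follows from $n+|Q|(3n+2T/u)\le B$. ∎

**Lemma 3.** *Let $X\sim F_q$, $Y=Y_q$ and $\alpha\ge0$. For each of the following conditions, there is a coupling of $X$ and $Y$ in which it fails with probability at most $\omega(\alpha+\kappa)+1/N$:*

*(i) $X\ge Y\kappa+\alpha$;*

*(ii) $Y=N$ or $X\le Y\kappa-\alpha$.*

*Proof.* Let $\eta:=\omega(\alpha+\kappa)+1/N$. We may assume $\eta<1$. Suppose that $\Pr[U\le t]\le\Pr[V\le t]+\eta$ for all $t$. Take $\zeta$ uniform in $(0,1)$. Let $V$ be its $\zeta$-quantile and $U$ its $((\zeta+\eta)\bmod1)$-quantile. Then $U\ge V$ whenever $\zeta+\eta<1$.

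For (i), take $U=X-\alpha$ and $V=Y\kappa$. If $j\kappa\le t<(j+1)\kappa$ with $0\le j<N$, then
$$F_q(t+\alpha)\le F_q(j\kappa)+\omega(\alpha+\kappa)\le\Pr[V\le t]+\eta.$$
For $t<0$ use $F_q(\alpha)\le\omega(\alpha)$. For $t\ge T$ there is nothing to prove.

For (ii), take $V=X+\alpha$, and let $U=Y\kappa$ if $Y<N$ and $U=\infty$ otherwise. Then $\Pr[U\le t]\le F_q(t)+1/N\le F_q(t-\alpha)+\eta$. ∎

### A.2 The inequality $v^\delta\ge v_\Delta-E$

Let $\sigma$ be optimal in $\Delta$. It defines a strategy in $\mathcal G$: read the transition at time $t_k$ as the letter with slot $\lfloor t_k/\kappa\rfloor$, and with $\beta=1$ iff $t_k>t_{k-1}$, where $t_0=0$. For $\delta>0$, this letter depends on $t_k$ only through $\lfloor t_k/\delta\rfloor$. Where $\sigma$ is undefined, play arbitrarily.

Fix a strategy $\pi$ of **env** in $\mathcal G$, and let $J_i:=[i\kappa,(i+1)\kappa)$. We construct a strategy $\pi'$ in $\Delta$ that privately simulates a play of $\tilde{\mathcal G}$ under $\pi$.

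**Copying moves.** Whenever the simulated play reaches a timed configuration, $\pi'$ switches to mode $\circ$, unless it is already there. It copies every yield, every synchronization and every flow from a non-free pair. The choices of **con** are taken from $\Delta$. In a free pair, $\pi'$ always relocates to the current simulated location.

**Alarms.** In a $\le$-location, say that $z$ *covers* $r$ if $z=N$ or $\lfloor r/\kappa\rfloor\le z$. In a $\ge$-location, say so if $z\le\lfloor r/\kappa\rfloor$.

Suppose a location is entered at the start or by an event. Then $\Delta$ has drawn $Y$, in the same slot, by the time the simulation needs $X$. The strategy samples $X$ given $Y$ by Lemma 3 with $\alpha=0$, using (ii) in a $\le$-location and (i) in a $\ge$-location. Unless the coupling fails, $z$ covers $r$.

All other alarms are sampled privately. A deadline set by relocation to $p$ covers the alarm because $X\le M_p$. Covering makes every copied flow from a $\ge$-location legal.

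**Slots.** At the start of slot $i\ge1$, the strategy samples $\theta_i$. It then runs the simulation as if the trial were unsuccessful, stopping just before the first event or at the end of $J_i$. This needs no input from $\Delta$. The slot is *busy* if an event is found, and *idle* otherwise. Slot $0$ is always busy.

- *Idle slot.* Let $(c,q,A,r)$ be the simulated configuration at $\theta_i$, which is almost surely timed. Then $\pi'$ waits with
$$A':=(A\cap\mathit{may}(q))\cup\mathit{must}(q).$$
The outcome serves as the outcome of the trial. If there is no jump, both plays are at the start of slot $i+1$. If there is one, the simulation after $\theta_i$ is discarded and the rest of the slot is treated as busy.
- *Busy slot.* The strategy copies events until the end of $J_i$, omitting the trial if it has not been used. It then waits with $\mathit{must}(q)$.

These waits are legal. The simulated configuration is timed, so the pair is quiet and no action of $A'$ is enabled. If $q$ is a $\le$-location and the pair is free, then $z>i$ by relocation. If the pair is not free, then the current alarm does not ring in $J_i$, and $z>i$ by covering.

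Copying is also legal after a jump. Until the next synchronization or timed configuration, commitment $A$ in $\mathcal G$ and mode $A'$ in $\Delta$ allow exactly the same transitions. After a synchronization the mode is $*$, which allows all transitions. The letters of the two plays agree, since $\Delta$ makes a transition from mode $\circ$ exactly when time has passed since the previous one.

**Error.** The simulation *fails* if a coupling fails, if the final wait of a busy slot jumps, or if an omitted trial would have succeeded. After a failure, $\pi'$ plays arbitrarily. Until then, the simulated play coincides with a true play of $\tilde{\mathcal G}$ under $\sigma$ and $\pi$, obtained by also executing the omitted trials with independent coins.

A coupled draw fails with conditional probability at most $\omega(\kappa)+1/N$. A slot that is or becomes busy fails with conditional probability at most $2\lambda\kappa$.

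In the true play, each coupled draw other than the initial one belongs to its own event. Each busy slot other than slot $0$ contains an event, namely the predicted one or a jump. By Lemma 2, there are at most $B$ such draws and at most $B$ such slots in expectation. So failure has probability at most $B(2\lambda\kappa+\omega(\kappa)+1/N)$.

The play of $\Delta$ has payoff $1$ with probability at least $v_\Delta$. In that case, unless the simulation fails, the true play reaches $G$ before $T$. Lemma 1 adds an error of $\lambda^2T\kappa\le B\lambda\kappa$. Hence $\mathcal P^{\sigma,\pi}_{\mathcal G}[\Diamond^{\le T}G]\ge v_\Delta-E$.

### A.3 The inequality $v^\delta\le v_\Delta+E$

Let $\pi$ be optimal for **env** in $\Delta$. We construct a strategy $\hat\pi$ in $\mathcal G$ that executes a play of $\Delta$ under $\pi$ in real time.

**Windows.** Slot $i$ is executed in a window $W_i=(s_i,\bar s_i)$ of length $w$. If $H=0$, let $w:=\kappa$ and $s_i:=i\kappa$. Otherwise, write $i=kN/H+j$ with $0\le k<H$ and $0\le j<N/H$, and let
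$$w:=\kappa(1-H^2/N),\qquad s_i:=kT/H+(H-k)\kappa+jw.$$
Put $\bar s_N:=T$. The windows have three properties.

- **(W1)** They are disjoint, increasing and contained in $(0,T)$. If $\delta>0$ and $t\in W_i$, then $\lfloor t/\delta\rfloor=\lfloor i\kappa/\delta\rfloor$.
- **(W2)** $s_i\ge(i-H)\kappa$ and $\bar s_i\le(i+H+1)\kappa$.
- **(W3)** If $z=\min(i+M_p/\kappa,N)$, then $\bar s_z\le s_i+M_p$.

For $H=0$ these are immediate. For $H>0$, the windows with a given $k$ have total length $T/H-H\kappa$, so they lie in $(kT/H,(k+1)T/H)$. This gives (W1). The inequality $0\le j(\kappa-w)\le H\kappa$ gives (W2).

Property (W3) is trivial if $M_p>T$. Otherwise $M_p$ is a positive multiple of $T/H$. If $z<N$, then $s_z\le s_i+M_p-\kappa$. If $z=N$, then $kT/H+M_p\ge T$. In both cases (W3) follows.

We analyse $\hat\pi$ in the game $\tilde{\mathcal G}$ with $J_i:=(s_i+\kappa/N,\bar s_i)$. Here $T-N\kappa'=(H^2+1)\kappa$, so the error of Lemma 1 is at most $2H^2\lambda\kappa+B\lambda\kappa$.

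**Executing moves.** Moves in modes $*$ and $A$ are executed at once. Every synchronization is executed as a may-synchronization, after committing to $\{a\}$ if **env** is uncommitted. The switch from $*$ to $\circ$ is executed by committing to $\emptyset$. In mode $\circ$ with a quiet pair, the real configuration is timed, and **env** can release its commitment at any later time by letting a delay elapse.

Call relocations and flows into quiet pairs *silent*. In mode $\circ$, a possibly empty run of silent steps is followed by a wait or by a *visible step*. A visible step is a synchronization, possibly preceded by a flow into a non-quiet pair, and is executed at a single instant.

- The first run in slot $i$ is executed within $(s_i,s_i+\kappa/N)$. If a wait with $A$ follows, **env** holds commitment $A$ in $J_i$, and the trial decides the outcome. In this case let $\vartheta_i:=\theta_i$. If a visible step follows, **env** draws $\vartheta_i$ uniformly from $J_i$ and executes the step at that time.
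- A later run in slot $i$ follows a transition at some time $t\in W_i$. It is executed within $(t,t')$, where $t':=(t+\bar s_i)/2$. If a visible step follows, it is executed at $t'$. If a wait follows, **env** commits to its set and samples the outcome privately.

After a wait without a jump, **env** lets time pass until the next window, or beyond $T$ if $i=N-1$.

**Alarms.** We maintain $r>\bar s_z$ in $\le$-locations, and $r<s_z$ in $\ge$-locations with $z<N$. Since $\Delta$ keeps $i\le z$ in $\le$-locations, no alarm then forces a flow. Every flow that $\Delta$ takes from a $\ge$-location has $z\le i$, so it is permitted in real time.

Whenever $\Delta$ draws a deadline, the real play draws $X$ at a time $t\in W_i$, or at $t=0$ with $i=0$. The strategy samples $Y$ given $X$ by Lemma 3 with $\alpha=(2H+2)\kappa$. Suppose that the coupling succeeds.

- In a $\le$-location we use (i). By (W2), $r\ge(i+Y+H+2)\kappa>\bar s_z$.
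- In a $\ge$-location we use (ii). If $z<N$, then $z=i+Y$ and $r\le(z-H-1)\kappa<s_z$.

To relocate to $p$, **env** takes a short interval $U$ within the allotted time, with $\inf U>s_i$. It goes around the cycle inside $U$, committing to $\emptyset$ and using geometrically decreasing delays that end before the current alarm. If $p$ is a $\top$-location, it stops on reaching $p$. Otherwise it stops when it enters $p$ and draws $r>\bar s_z$. By (W3), each round succeeds with probability at least $1-F_p(\bar s_z-\inf U)>0$. So it stops almost surely. No transition is forced meanwhile, since all these pairs are quiet.

**Error.** The execution *fails* if a coupling fails, if a privately sampled wait jumps, or if a Markovian transition fires that is not the outcome of a wait. After a failure, or when $\Delta$ stops, $\hat\pi$ completes any pending delay and then follows a fixed strategy under which time diverges.

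The last two kinds of failure arise in $\tilde{\mathcal G}$ only in slots with a jump or a planned visible step. Each such slot contains an event of the real play and fails with conditional probability at most $2\lambda\kappa$. Counting as in A.2, failure has probability at most
$$B\big(2\lambda\kappa+(2H+3)\,\omega(\kappa)+1/N\big).$$

If $\Delta$ stops after $L$ transitions without a failure, then at least $K$ trials have succeeded. This has probability at most $\binom NK(\lambda\kappa)^K\le(\lambda T)^K/K!$. In all remaining cases, the real play reaches $G$ by time $T$ only if the play of $\Delta$ has payoff $1$.

**What con observes.** Let $\sigma$ be any strategy of **con** in $\mathcal G$. If $\delta>0$, then by (W1) it acts as a strategy of $\Delta$. So payoff $1$ has probability at most $v_\Delta$.

Let $\delta=0$. Until a failure, the time $t_k$ of a transition with letter $(c_k,i,\beta)$ is
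$$t_k=\begin{cases}t_{k-1}&\text{if }\beta=0,\\ \vartheta_i&\text{if this is the first letter with slot } i \text{ and }\beta=1,\\ (t_{k-1}+\bar s_i)/2&\text{otherwise.}\end{cases}$$
For fixed $\vartheta=(\vartheta_i)_i$, the times are thus functions of the letters, and $\sigma$ acts as a strategy $\sigma_\vartheta$ of $\Delta$. After a failure, complete the play of $\Delta$ under $\sigma_\vartheta$ and $\pi$, drawing any remaining $\vartheta_i$ afresh.

Each $\vartheta_i$ is one of two independent uniform points of $J_i$, selected before either has influenced the play. Hence the $\vartheta_i$ are independent and uniform. They are also independent of the random sources driving the players' choices, the deadlines and the outcomes of waits. So we may regard $\vartheta$ as drawn in advance. Payoff $1$ then has probability
$$\mathbb E_\vartheta\,\mathcal P_\Delta^{\sigma_\vartheta,\pi}[\text{payoff }1]\le v_\Delta.$$

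Adding the errors gives $\mathcal P^{\sigma,\hat\pi}_{\mathcal G}[\Diamond^{\le T}G]\le v_\Delta+E$ for every $\sigma$. ∎

## B Proof of Theorem 2

**Proof idea.** We use the sequence form for **con** only. The best response of **env** is expressed by dynamic programming, which merges its hidden histories.

**Proof.** A *node* is a reachable pair $(h,x)$ of an observation and a position. The nodes form an acyclic graph, which can be built by forward search in the stated time. If $\gamma$ is an internal successor of the current state, let $(h\gamma,x_\gamma)$ be the node reached when **con** chooses $\gamma$. The observation $h\gamma$ depends only on $h$ and $\gamma$, since a yield occurs in the slot of the preceding transition and has $\beta=0$.

For a strategy $\sigma$, let $\rho(h)$ be the product of the probabilities of **con**'s own choices in $h$. Then $\rho\ge0$, $\rho$ equals $1$ on the empty observation, and
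$$\sum_\gamma\rho(h\gamma)=\rho(h),\qquad\rho(ho)=\rho(h).\tag{1}$$
The first equation applies wherever **con** can move. The second applies to every letter $o$ not produced by a yield. Conversely, every such $\rho$ arises from the strategy with $\sigma(h)(\gamma)=\rho(h\gamma)/\rho(h)$ whenever $\rho(h)>0$.

Introduce a variable $y(h,x)$ for each node. At terminal nodes, require that $y(h,x)$ is at most $\rho(h)$ times the payoff. At other nodes, require
$$y(h,x)\le\sum_\gamma y(h\gamma,x_\gamma)\quad\text{if yielding is available,}\tag{2}$$
$$y(h,x)\le\sum_{(h',x')}\Pr[(h',x')\mid(h,x),m]\;y(h',x')\quad\text{for every other move }m.\tag{3}$$

For fixed $\sigma$, player **env** faces a Markov decision process on the nodes. Let $V_\sigma(h,x)$ be its minimal expected payoff. By backward induction and (1), the greatest solution for $y$ is $\rho(h)V_\sigma(h,x)$.

Maximizing $y$ at the initial node over all $\rho$ and $y$ is therefore a linear program with optimum $v_\Delta$. It has the stated size, and an optimal $\rho$ gives an optimal strategy. ∎

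## C Proof of Theorem 3

**Proof idea.** By the minimax theorem, **env** may announce its strategy. A commitment matters only along one path of internal transitions. There are only exponentially many such paths, so polynomially many sampled commitments suffice.

**Proof.** A strategy of **env** is *positional* if it depends only on the current node. It is *$n$-simple* if, in addition, all its probabilities are multiples of $1/n$. By perfect recall, **con** has a deterministic best response to every strategy of **env**. So only deterministic $\sigma$ need to be considered.

**Lemma 4.** *For some $n$ polynomial in $|\mathcal C|$, $|\mathcal S|$, $N$, $K$ and $1/\varepsilon$, there is an $n$-simple strategy that holds every $\sigma$ to at most $v_\Delta+\varepsilon$.*

*Proof.* Take an optimal strategy of **env**. The probability of a history ending in $(h,x)$ is $\rho(h)$ times a weight that does not depend on $\sigma$. At each node, average the decisions of the strategy over these histories with these weights. By forward induction, every node is visited with unchanged probability under every $\sigma$. So there is an optimal positional strategy.

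An *excursion* starts at a node $(h,x)$ of mode $\circ$. It ends at the next node that is terminal or has mode $*$ or $\circ$. We identify terminal ends that have the same payoff.

During an excursion, **con** moves only along the internal path that follows a jump. For a fixed starting node, the behaviour of a deterministic $\sigma$ is therefore described by a *plan*, consisting of one maximal internal path for each target of the jump. There are at most $|C|^{|C|^2}$ plans.

Given a plan, the excursion has only polynomially many possible ends. Indeed, the final observation extends $h$ by at most a jump, a prefix of the corresponding path, and one more letter. Moreover, there are polynomially many positions of mode $*$ or $\circ$.

Let $P\ge2$ be a polynomial bound on this number of ends, on the length of plays, and on the number of moves in modes other than $\circ$. Assume $\varepsilon<1$, and set
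$$\xi:=\varepsilon/(2P^2),\qquad n:=\big\lceil\xi^{-2}\ln\big(2P\,|C|^{|C|^2}\big)\big\rceil.$$

First round the distributions in modes other than $\circ$ to multiples of $1/n$. Each changes by at most $P/n$ in total variation, so every expected payoff changes by at most $P^2/n\le\varepsilon/2$.

Next, at each node of mode $\circ$, replace the distribution by the empirical distribution of $n$ independent samples from it. Fix a plan and an end. By Hoeffding's inequality, the probability of this end changes by more than $\xi$ with probability at most $2e^{-2n\xi^2}$. By the union bound, some sample avoids this for all plans and ends. We fix such a sample.

Only the first move of an excursion is made in mode $\circ$, so the replacements at different nodes do not interfere. For every deterministic $\sigma$, the law of the end of each excursion changes by at most $P\xi$. A play has at most $P$ excursions, so the expected payoff changes by at most $P^2\xi=\varepsilon/2$. ∎

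It remains to compute the minimum over $n$-simple strategies of the maximum expected payoff over deterministic $\sigma$. By Lemma 4 and the minimax theorem, this number lies in $[v_\Delta,v_\Delta+\varepsilon]$.

For an observation $h$, let $\mu$ be the vector of weights of the positions at the moment $h$ is produced, omitting the probabilities of **con**'s choices. A *rule* assigns a distribution over moves, in multiples of $1/n$, to every position of mode $*$ or $\circ$ and to every position in the support of $\mu$. No other position can be visited while the observation is $h$.

Given a rule, forward propagation of $\mu$ produces a vector $\mu_\gamma$ for each choice $\gamma$ of **con**, and a vector $\mu_o$ for each other letter $o$. Weight that reaches slot $N$ is dropped.

Let $\mathrm{Val}(h,\mu)$ be the total weight of $\mu$ if the current state is in $G$. Otherwise, let it be $0$ if $|h|=L$, and
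$$\mathrm{Val}(h,\mu):=\min_{\text{rules}}\Big(\sum_o\mathrm{Val}(ho,\mu_o)+\max_\gamma\mathrm{Val}(h\gamma,\mu_\gamma)\Big)$$
if $|h|<L$. An empty maximum is $0$.

Both players choose their behaviour below different extensions of $h$ independently. So the minimum over the continuations of **env** commutes with the sum and with the maximum. By induction, the required number is $\mathrm{Val}$ at the empty observation with unit weight on the initial position.

The recursion has depth at most $L$, and its vectors have polynomial support. Indeed, a vector produced by synchronizations contains only mode $*$. A vector produced by jumps contains only commitments used by the current rule, at most $n$ for each position of mode $\circ$. A vector produced by a yield contains only commitments already present in $\mu$.

All weights have a common denominator of polynomial length, since plays have polynomial length. Thus vectors and rules have polynomial size. Enumerating the rules depth-first evaluates $\mathrm{Val}$ exactly in polynomial space. ∎

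## D Proof of Theorem 4

**Proof idea.** As in [PT87], **con** must satisfy a clause that it cannot see. Here the clause is selected by flows of the specification, and repetition makes the gap constant.

**Proof.** Let $\Phi$ be a quantified Boolean formula with variables $x_1,\dots,x_n$, quantified in this order, and clauses $\varphi_1,\dots,\varphi_m$. Let $\mathit{Act}=\{0,1\}$.

The MCA has locations $(j,k,y)$ with $1\le j\le m$, $0\le k\le n$ and $y\in\{0,1\}$, and starts in $(1,0,0)$. All its may transitions are must transitions.

- For $k<n$, action $a$ leads to $(j,k+1,y')$, where $y'=1$ iff $y=1$ or setting $x_{k+1}=a$ satisfies $\varphi_j$.
- In $(j,n,y)$ the only action is $y$, and it leads to $(1,0,0)$.
- All flows are labelled $\top$. They lead from $(j,0,0)$ to $(j+1,0,0)$ for $j<m$, and are self-loops elsewhere.

The IMC is a sequence of $2m$ rounds. A round starts with a Markovian transition of rate $8m$. Then, for each variable, it has two branches $a=0,1$ through distinct middle states. A branch is "$a$, then $\tau$" for a universal variable, and "$\tau$, then $a$" for an existential one. At the end of the round, action $0$ leads to a sink, and action $1$ leads to the next round, or to the goal after the last round.

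Assumptions (A1) and (A2) hold. Between the Markovian transition and the end of a round, no configuration is timed. So no time passes there and $j$ cannot change.

Suppose that $\Phi$ is true. Player **con** sees the universal values, follows a winning strategy for $\Phi$, and passes every round. The expected total time is $2m/(8m)=1/4$. By Markov's inequality, $v^\delta\ge3/4$.

Suppose that $\Phi$ is false. In each round, **env** picks $j$ uniformly, flows to $(j,0,0)$ within time $\eta$, and follows a winning strategy for the universal variables. Except with probability at most $16m^2\eta$, all Markovian delays exceed $\eta$.

Conditioned on this, the assignment of a round is independent of its $j$ and falsifies some clause. So each round ends in the sink with conditional probability at least $1/m$. Letting $\eta\to0$ gives $v^\delta\le(1-1/m)^{2m}\le e^{-2}<1/4$. ∎

## E Proof of Corollary 1

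Assume $\varepsilon<1$. Let $K\ge1$ be least with $(\lambda T)^K/K!\le\varepsilon/4$. Choose an admissible $N$ such that the other terms of $E$ sum to at most $\varepsilon/4$. By Theorem 1, $v_\Delta$ is within $\varepsilon/2$ of $v^\delta$, and an optimal strategy of $\Delta$ is $\varepsilon$-optimal. Theorem 2 computes both.

Suitable $u$ and $N$ can be found by search. Indeed,
$$\omega(\alpha)\le\max_q\sup_{j\ge0}\big(F_q((j+2)\alpha)-F_q(j\alpha)\big)\le\omega(2\alpha),$$
and the middle term is computable because each $F_q$ tends to $1$.

For bounded densities, $N=s^{O(1)}/\varepsilon$ suffices. By Stirling's formula, $K=O(1+\lambda T+\ln\frac1\varepsilon)$. For fixed $\lambda T$, we have $K=O(\ln\frac1\varepsilon/\ln\ln\frac1\varepsilon)$.

1. We have $|O|\le\Gamma^K$ with $\Gamma:=(1+|C|\lceil T/\delta\rceil)^\ell$. By minimality of $K$,
$$\Gamma^{K-1}\le\frac4\varepsilon\cdot\frac{(\Gamma\lambda T)^{K-1}}{(K-1)!}\le\frac4\varepsilon\,e^{\Gamma\lambda T}.$$
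Apply Theorem 2, with $\lambda$ determined by $\mathcal C$, and absorb the powers of $\Gamma e^{\Gamma\lambda T}$ and $2^{|\mathit{Act}|}$ into $f$.

2. There are $2^{O(L)}$ paths of length at most $L$. Each carries at most $2^{L+\lceil T/\delta\rceil}$ nondecreasing sequences of rounded times. Hence $|O|\le2^{O(\lambda T+T/\delta)}(2/\varepsilon)^{O(1)}$. In a wait from $c$, only the actions enabled within $\ell$ steps of $c$ can matter, and their number is bounded. We may restrict $A\setminus\mathit{must}(q)$ to these actions. This replaces $2^{|\mathit{Act}|}$ in Theorem 2 by $O(|C||Q|)$.

3. Here $|O|\le(1+2|C|N)^{\ell K}$ with $N=O(1/\varepsilon)$. Apply Theorem 2 and the second bound on $K$.

4. Both $N$ and $K$ are polynomial in $s/\varepsilon$. Theorem 3 with precision $\varepsilon/2$ gives the upper bound, and Theorem 4 with $\varepsilon=1/5$ gives the lower bound. ∎
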